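# Re-randomization Tests for Average Treatment Effects under Minimization

Claude

*Autonomous unpublished manuscript*

*Abstract:* Trials that allocate patients by minimization are often analysed by re-running the allocation algorithm on the recorded patients. The resulting test is exact when treatment affects nobody. Under simple randomization, studentizing also makes it asymptotically valid for a zero average effect. We show that this principle fails under minimization. With 2:1 allocation, the type I error can tend to one, and the test can declare a treatment beneficial when it is harmful on average. With 1:1 allocation, the limiting re-randomization variance contains a term that the usual standard error misses, and this term can make the test anti-conservative. We then give a corrected test that is exact under the sharp null and asymptotically exact under the weak null. For normal outcomes, it has the largest worst-case local power among all exact tests.

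## 1. Introduction

Minimization (Taves, 1974; Pocock and Simon, 1975) is widely used to balance treatment arms over several prognostic factors. Because the assignments are dependent, the analysis often uses a re-randomization test (Simon, 1979), which holds the patients and outcomes fixed and repeats the allocation. The test is exact for the sharp null that treatment changes no outcome. A rejection, however, is normally read as evidence of a positive *average* effect.

In classical designs, studentization justifies this reading. It does so for two independent samples (Janssen, 1997; Chung and Romano, 2013) and for completely randomized and stratified experiments (Wu and Ding, 2021). Bugni, Canay and Shaikh (2018) treat permutations within strata, under conditions that do not cover minimization. Bai, Romano and Shaikh (2022) treat matched pairs, where the uncorrected test is conservative.

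For minimization, Ye, Yi and Shao (2022) proved that the post-stratified Wald statistic is asymptotically standard normal. Its re-randomization distribution is less well understood. Proschan, Brittain and Kammerman (2011) found that re-randomization distributions need not be centred at zero under unequal allocation. Kuznetsova and Tymofyeyev (2012) traced this to allocation probabilities that vary between patients. To our knowledge, it has remained open whether the studentized test is valid for the average effect, even with equal allocation.

This paper settles the question in three steps. First, we identify the weighted effect that the test actually detects and show that its type I error can tend to one. Second, we derive the limiting re-randomization distribution for designs that preserve the allocation ratio, and show that validity can fail for these too. Third, we construct a test that is valid in both senses and prove a matching bound on power.

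Section 2 describes the designs and statistics. Section 3 gives the general theory, Section 4 applies it to minimization, and Section 5 discusses its limits. All proofs are in the Supplementary Material.

### 1.1 Notation

We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$, with $0<\alpha<1/2$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The positive constants $c$ and $K$ may change from line to line. A sum over $i\in s$ runs over the $n_s$ patients in stratum $s$.

## 2. Re-randomization Tests with Minimization

### 2.1 The testing procedure

Patient $i$ has a stratum $S_i$, taking finitely many values with probabilities $p_s>0$. The potential outcomes are $Y_i(t)=\mu_{tS_i}+\varepsilon_i(t)$ for $t=0,1$. Given the assignment $T_i\in\{0,1\}$, we observe $Y_i=Y_i(T_i)$ and write $\varepsilon_i=\varepsilon_i(T_i)$. Put
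$$\tau_s=\mu_{1s}-\mu_{0s},\qquad \tau=\sum_s p_s\tau_s .$$
The *weak null* is $\tau=0$. The *sharp null* is $Y_i(1)=Y_i(0)$ for all $i$.

A *replica* $T^*$ is a new run of the design on the same sequence $S=(S_1,S_2,\dots)$, with fresh random numbers. A star on a statistic means that $T$ is replaced by $T^*$ while $S$ and the observed $Y$ are kept. Let $\mathbb P^*$ denote probability given $(S,T,Y)$. The re-randomization test based on $Z$ rejects when $\mathbb P^*(Z^*\ge Z)\le\alpha$.

A test $\varphi$ is *exact* if $\mathbb E[\varphi(S,T,y)\mid S]\le\alpha$ for every fixed outcome vector $y$. Every re-randomization test is exact, since $T$ and $T^*$ are i.i.d. given $S$.

### 2.2 Covariate-adaptive designs

A design has a state $\Lambda_i$ in a countable set, with $\Lambda_0=0$. It sets $T_i=1$ with probability $g(\Lambda_{i-1},S_i)$, using external randomness. The new state $\Lambda_i$ is a fixed function of $(\Lambda_{i-1},S_i,T_i)$.

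In *minimization*, a stratum is a combination of levels of several factors, which have weights $w_r>0$. The vector $\phi(s)$ has one coordinate for each level of each factor $r$. That coordinate is $\sqrt{w_r}$ if $s$ has the level, and zero otherwise. For a rational target $\rho\in(0,1)$, the state is
$$\Lambda_i=\sum_{j\le i}(T_j-\rho)\phi(S_j).$$
The *preferred* arm is the one that makes $\|\Lambda_i\|$ smaller. The probability of arm 1 is $g_+$ if it is preferred, $g_-$ if arm 0 is preferred, and $\rho$ at a tie. Here $0<g_-<\rho<g_+<1$. For 1:1 allocation we take $\rho=1/2$ and $g_-=1-g_+$. This class includes Pocock and Simon's variance rule and the procedure of Hu and Hu (2012).

Define
$$\pi_i=\mathbb P(T_i=1\mid S),\qquad C_{ij}=\operatorname{Cov}(T_i,T_j\mid S).$$
The probability $\pi_i$ is a known function of $S_1,\dots,S_i$. We call the design *ratio-preserving* if $\pi_i\equiv\rho$.

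### 2.3 Conventional and corrected statistics

Let $\hat\tau_s$ be the difference of arm means in stratum $s$. Let $n_{ts}$ and $\hat\sigma^2_{ts}$ be the arm sizes and sample variances. The conventional statistic is $Z=\sqrt n\,\hat\tau/\hat V^{1/2}$, where
$$\hat\tau=\sum_s\frac{n_s}{n}\hat\tau_s,\qquad 
\hat V=\sum_s\frac{n_s}{n}\Big\{\frac{n_s\hat\sigma_{1s}^2}{n_{1s}}+\frac{n_s\hat\sigma_{0s}^2}{n_{0s}}+(\hat\tau_s-\hat\tau)^2\Big\}.$$

The corrected statistic makes two changes. The first uses $T_i-\pi_i$ as an instrument within each stratum, following the recentring idea of Borusyak and Hull (2023). With stratum means $\bar T_s$ and $\bar Y_s$, set
$$Q_s=\frac1{n_s}\sum_{i\in s}(T_i-\pi_i)(T_i-\bar T_s),\qquad
\tilde\tau_s=\frac{\sum_{i\in s}(T_i-\pi_i)(Y_i-\bar Y_s)}{n_sQ_s},\qquad
\tilde\tau=\sum_s\frac{n_s}n\tilde\tau_s .$$
For a ratio-preserving design, $\tilde\tau=\hat\tau$.

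The second change uses a standard error that allows for serial dependence, as Romano and Tirlea (2022) do for permutation tests in time series. Split the patients, in order of arrival, into batches of length $b_n=\lceil n^{1/4}\rceil$, with the last batch possibly shorter. Define the seminorm
$$\|x\|_B^2=\frac1n\sum_{\text{batches }I}\Big(\sum_{i\in I}x_i\Big)^2 .$$
For $i\in s$, put
$$\psi_i=\tilde\tau_s-\tilde\tau+Q_s^{-1}(T_i-\pi_i)\{Y_i-\bar Y_s-\tilde\tau_s(T_i-\bar T_s)\}.$$
The corrected statistic is $\tilde Z=\sqrt n\,\tilde\tau/\|\psi\|_B$. A statistic is set to zero when it is undefined.

## 3. Theoretical properties

We begin with the assumptions, then analyse the conventional test, and finally turn to the corrected test.

**Assumption 1** (Patients). The vectors $(S_i,\varepsilon_i(0),\varepsilon_i(1))$ are i.i.d. Given $S_i=s$, the error $\varepsilon_i(t)$ has mean zero, variance $\sigma_{ts}^2>0$ and a finite fourth moment. The means $\mu_{ts}$ are fixed, except in Theorems 5 and 6. There they may vary with $n$ and converge, and limiting variances are evaluated at their limits.

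**Assumption 2** (Design).

1. Run three replicas on the same strata. Let $\nu\ge1$ be the first time at which all three states are $0$. Then $\mathbb E e^{c\nu}<\infty$ for some $c>0$.
2. The limits $\omega_s$ in (1) are positive.

By Lemma 1 below, the first condition implies that the following limits exist in probability:
$$\rho_s=\lim\frac1{n_s}\sum_{i\in s}\pi_i,\quad
\omega_s=\lim\frac1{n_s}\sum_{i\in s}\pi_i(1-\pi_i),\quad
\gamma_s=\lim\frac1{n_s}\sum_{i\in s}\pi_i(1-\pi_i)^2. \tag{1}$$
Put $\kappa_s=\omega_s/\{\rho_s(1-\rho_s)\}\in(0,1]$. This is the share of the assignment variance in stratum $s$ that the covariate history leaves unexplained.

**Proposition 1** (Designs covered). *Minimization, simple randomization and stratified permuted blocks satisfy Assumption 2. The last two are ratio-preserving, and so is 1:1 minimization.*

**Theorem 2** (The effect detected by the conventional test). *Under Assumptions 1 and 2, let $\tau_\kappa=\sum_sp_s\kappa_s\tau_s$. Then $\hat\tau\to\tau$ and $\hat\tau^*\to\tau-\tau_\kappa$ in probability. If $\tau=0$ and $\tau_\kappa>0$, the re-randomization test based on $Z$, or on $\hat\tau$, rejects with probability tending to one.*

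*Whenever the $\kappa_s$ are not all equal, such means exist. There are then also means with $\tau<0$ for which the rejection probability tends to one.*

Ratio-preserving designs have $\kappa_s=1$ and avoid this failure. Their behaviour is decided by the variance.

**Theorem 3** (Limiting re-randomization distribution). *Under Assumptions 1 and 2, suppose that the design is ratio-preserving. Put $\omega=\rho(1-\rho)$ and $r_{ij}=C_{ij}/\omega$. The limit*
$$\Delta=\lim_{n\to\infty}\frac1n\sum_{i\ne j}\mathbb E\big[r_{ij}^2\,\tau_{S_i}\tau_{S_j}\big]$$
*exists. Define*
$$V_0=\sum_sp_s\Big\{\frac{\sigma_{1s}^2}{1-\rho}+\frac{\sigma_{0s}^2}{\rho}+\tau_s^2\Big\},\qquad \varsigma^2=1+\frac{\Delta}{V_0}.$$
*Then $\varsigma>0$ and $\sup_x|\mathbb P^*(Z^*\le x)-\Phi(x/\varsigma)|\to0$ in probability. Under $\tau=0$, the rejection probability tends to $1-\Phi(\varsigma z_\alpha)$. This exceeds $\alpha$ if and only if $\Delta<0$.*

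**Corollary 4** (Special cases). *In the setting of Theorem 3:*

1. *$\Delta=0$ under simple randomization, and whenever all $\tau_s$ vanish.*
2. *$\Delta\ge0$ if the design runs independently in each stratum.*
3. *$\Delta=\sum_sp_s\tau_s^2/(k-1)$ for stratified permuted blocks of size $k$.*

**Remark 1.** The observed outcomes contain the term $\tau_{S_i}(T_i-\rho)$, which inherits the serial correlation of the design. A replica has the same correlation given $S$, which explains the square $r_{ij}^2$. The estimator $\hat V$ ignores this dependence.

**Theorem 5** (Validity of the corrected test). *Under Assumptions 1 and 2, the re-randomization test based on $\tilde Z$ is exact. For all values of the means, $\sup_x|\mathbb P^*(\tilde Z^*\le x)-\Phi(x)|\to0$ in probability. If $\sqrt n\,\tau\to\delta\in[-\infty,\infty]$, the rejection probability tends to $1-\Phi(z_\alpha-\delta/\sqrt V)$, where*
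$$V=\operatorname{Var}(\tau_{S_1})+\sum_sp_s\frac{\gamma_s\sigma_{1s}^2+(\omega_s-\gamma_s)\sigma_{0s}^2}{\omega_s^2}.$$
*In particular, it tends to $\alpha$ under the weak null.*

For a ratio-preserving design,
$$V=\operatorname{Var}(\tau_{S_1})+\sum_sp_s\{\sigma_{1s}^2/\rho+\sigma_{0s}^2/(1-\rho)\}.$$
This is the variance used by the Wald test, and it equals the efficiency bound of Hahn (1998). For other designs $V$ can be larger. The next result shows that this loss is the price of exactness.

**Theorem 6** (Optimality among exact tests). *Under Assumptions 1 and 2, suppose that $\varepsilon_i(t)\sim N(0,\sigma_s^2)$ given $S_i=s$, for both $t$. Consider alternatives $\tau_s=\theta_s/\sqrt n$ with $\sum_sp_s\theta_s=\delta>0$, so that $V=\sum_sp_s\sigma_s^2/\omega_s$.*

*The corrected test has limiting power $1-\Phi(z_\alpha-\delta/\sqrt V)$ against every such alternative. No sequence of exact tests has larger limiting power against $\theta_s=\delta\sigma_s^2/(\omega_sV)$.*

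## 4. Application to minimization

### 4.1 Unequal allocation

Consider 2:1 minimization, so $\rho=2/3$, on two factors with unit weights: site and region. Sites 1 and 2 form one region, and site 3 forms the other.

**Proposition 7.** *For all values of $(p_1,p_2,g_-,g_+)$ outside a set of Lebesgue measure zero, the $\kappa_s$ are not all equal. Hence the conventional re-randomization test has limiting type I error one at some points of the weak null.*

Here the imbalance in every stratum is bounded in probability. The failure therefore differs from the long-run shift in unbalanced covariates studied by Fang and Ma (2026).

### 4.2 Equal allocation

Consider 1:1 minimization on site, country and region, with weights $5$, $1$ and $1$. There are four sites. The countries are $\{1,2\}$, $\{3\}$ and $\{4\}$, and the regions are $\{1,2,3\}$ and $\{4\}$.

**Proposition 8.** *Suppose that $p_1\ne p_2$. There are effects $(\tau_s)$ with $\tau=0$ such that $\Delta<0$ for all $g_+$ sufficiently close to one. The limiting type I error of the conventional re-randomization test then exceeds $\alpha$.*

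## 5. Discussion

Under minimization, a statistic can be asymptotically pivotal and still give a re-randomization test that is invalid for the average effect. Recentring the assignments and batching the standard error restore validity without giving up exactness. With equal allocation, only the standard error has to change.

The two failures differ in severity. With unequal allocation the error can tend to one. With equal allocation we prove only that it can exceed $\alpha$, and the excess in our example may be numerically small. The theory assumes two arms, finitely many strata and exact values of $\pi_i$. We have not studied Monte Carlo approximation of $\pi_i$ or finite-sample behaviour under the weak null.

# Supplementary Material

## S1. Proof of Proposition 1

The drift argument follows the Markov chain approach of Hu and Hu (2012), applied here to three replicas at once.

Put $w=\sum_rw_r$ and $x=\langle\Lambda_{i-1},\phi(S_i)\rangle$. Arm 1 is preferred exactly when $x<(\rho-\frac12)w$. With $d=\min(g_+-\rho,\rho-g_-)$, it follows that $(g-\rho)x\le-d|x|+w$.

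The state lies in the span of the $\phi(s)$, on which $\Lambda\mapsto\mathbb E|\langle\Lambda,\phi(S_1)\rangle|$ is a norm. Hence
$$\mathbb E(\|\Lambda_i\|^2\mid\Lambda_{i-1})\le\|\Lambda_{i-1}\|^2-2cd\|\Lambda_{i-1}\|+3w .$$
By Jensen's inequality, $\|\Lambda_i\|$ has uniformly negative drift outside a ball. Its increments are bounded, so for small $\lambda>0$ and some $\vartheta<1$,
$$\mathbb E(e^{\lambda\|\Lambda_i\|}\mid\Lambda_{i-1})\le\vartheta e^{\lambda\|\Lambda_{i-1}\|}+K. \tag{2}$$
The constants depend on $g_\pm$ only through a lower bound on $d$. Summing (2) over three replicas gives a geometric drift condition for the joint chain. Its sublevel sets are finite, because rationality of $\rho$ confines the states to a lattice.

Next take any joint state reached at time $i$. Choose an integer $M$ with $\rho M$ integral and $\min(\rho,1-\rho)M>i$. With positive probability, enrolment continues until each stratum has $M$ patients, and each replica treats exactly $\rho M$ of them. All three states are then zero.

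The joint chain is thus irreducible on its reachable states and has geometric drift towards a finite set. Its return times therefore have an exponential moment (Meyn and Tweedie, 2009, Chapter 15).

Since $g_-\le\pi_i\le g_+$, we have $\omega_s>0$. Under 1:1 minimization, exchanging the arm labels preserves the law of $T$ given $S$, so $\pi_i=1/2$.

Simple randomization has a single state. Stratified permuted blocks have finitely many states, and all replicas return to zero when every stratum completes a block. Both designs have $\pi_i=\rho$. ∎

## S2. Proofs of Theorems 2, 3, 5 and 6 and Corollary 4

### S2.1 Lemmas

Assumptions 1 and 2 are in force, and $T'$ and $T''$ denote replicas of $T$. Lemmas 1 and 2 do not use Assumption 2.2.

**Lemma 1.** *Fix $\ell\ge0$. Let $F_i$ be a fixed function of $(S_j,T_j,T'_j,T''_j)_{i\le j\le i+\ell}$. Then $n^{-1}\sum_{i\le n}F_i$ converges in $L^1$ to $\mathbb E\sum_{i\le\nu}F_i/\mathbb E\nu$. So do its conditional expectations given $S$ and given $(S,T)$.*

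Given $S$, let $\beta_{i,\ell}$ be the total variation distance between the joint law of $(T_j)_{j\le i}$ and $(T_j)_{j>i+\ell}$ and the product of their laws. Write $C=(C_{ij})_{i,j\le n}$ and $\ell_n=\lceil\log^2n\rceil$.

**Lemma 2.** *We have $\mathbb E\beta_{i,\ell}\le Ke^{-c\ell}$ and $\mathbb E|C_{ij}|\le Ke^{-c|i-j|}$. The event $\Omega_n=\{\max_{i\le n}\beta_{i,\ell_n}\le n^{-3}\}$ has probability tending to one. On this event, $\|C\|\le2\ell_n+2$.*

**Lemma 3.** *Let $a_1,\dots,a_n$ be functions of the observed data with $n^{-1}\sum a_i^4=O_p(1)$. Put $\xi_i=(T_i^*-\pi_i)a_i$ and $v_n=a^\top Ca/n$. Suppose that $\mathbb P(v_n>c)\to1$ for some $c>0$. Then, in probability, the $\mathbb P^*$-law of $(nv_n)^{-1/2}\sum\xi_i$ converges to $N(0,1)$, and $\|\xi\|_B^2/v_n\to1$.*

**Lemma 4.** *We have $\sqrt n(\tilde\tau-\tau)\to N(0,V)$ in distribution and $\|\psi\|_B^2\to V$ in probability.*

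**Lemma 5.** *For $i\in s$, take $a_i=(Y_i-\bar Y_s)/\omega_s$ and $u_i=\tau_s(T_i-\bar T_s)/\omega_s$. The conditions of Lemma 3 hold, and*
$$\sqrt n\,\tilde\tau^*=n^{-1/2}\sum_i\xi_i+o_p(1),\qquad \|\psi^*-\xi\|_B=o_p(1), \tag{3}$$
$$v_n=\frac1nu^\top Cu+\frac1n\sum_i\frac{\pi_i(1-\pi_i)\sigma^2_{T_iS_i}}{\omega_{S_i}^2}+o_p(1). \tag{4}$$

### S2.2 Main proofs

*Proof of Theorem 2.* By Lemma 1, the frequencies of $(T_i,T_i^*)=(1,1),(1,0),(0,1)$ in stratum $s$ tend to $\rho_s-\omega_s$, $\omega_s$ and $\omega_s$. Given $(S,T,T^*)$, the errors are independent with bounded fourth moments. Thus the first two sample moments of each stratum and arm converge, under either labelling.

In particular, $\hat\tau_s\to\tau_s$ and
$$\hat\tau_s^*\to\tau_s\Big(\frac{\rho_s-\omega_s}{\rho_s}-\frac{\omega_s}{1-\rho_s}\Big)=(1-\kappa_s)\tau_s .$$
Also, $\hat V$ and $\hat V^*$ have positive limits $V_1$ and $V_2$, which are continuous in the means. Therefore
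$$n^{-1/2}(Z-Z^*)\to\frac{\tau}{\sqrt{V_1}}-\frac{\tau-\tau_\kappa}{\sqrt{V_2}},\qquad \hat\tau-\hat\tau^*\to\tau_\kappa .$$
Both limits are positive if $\tau=0<\tau_\kappa$. The expected p-value then tends to zero for either statistic.

If $\kappa_s$ is not constant, take $\tau_s=\kappa_s-\mathbb E\kappa_{S_1}$. This gives $\tau=0$ and $\tau_\kappa=\operatorname{Var}(\kappa_{S_1})>0$. Subtracting a small positive constant from every $\tau_s$ makes $\tau$ negative and keeps both limits positive. ∎

*Proof of Theorem 3.* Lemma 2 gives $\bar T_s-\rho=O_p(n^{-1/2})$ and $\|C\|=O_p(\ell_n)$. In (4) we may therefore replace $u_i$ by $\tau_{S_i}(T_i-\rho)/\omega$.

Since $C_{ij}=\mathbb E[(T_i'-\rho)(T_j'-\rho)\mid S,T]$, Lemma 1 gives, for each fixed $\ell$,
$$\frac1n\sum_iC_{i,i+\ell}u_iu_{i+\ell}\ \to\ \lim\frac1n\sum_i\mathbb E[r_{i,i+\ell}^2\tau_{S_i}\tau_{S_{i+\ell}}]\quad\text{in }L^1 .$$
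By Lemma 2, the left side has $L^1$ norm at most $Ke^{-c\ell}$, uniformly in $n$. Summing over lags shows that $\Delta$ exists and that $u^\top Cu/n\to\sum_sp_s\tau_s^2+\Delta$. Hence $v_n\to V_0+\Delta$, which is positive by Lemma 5.

Now $\omega_s=\omega$. By the frequencies in the previous proof, both re-randomized arms of stratum $s$ have limiting variance $\rho\sigma_{1s}^2+(1-\rho)\sigma_{0s}^2+\omega\tau_s^2$, and $\hat\tau_s^*\to0$. Thus $\hat V^*\to V_0$.

Since $\hat\tau^*=\tilde\tau^*$, Lemmas 3 and 5 give the stated limit for $Z^*$. Finally, $\hat V\to V$, so Lemma 4 gives $Z\to N(0,1)$ under $\tau=0$. The p-value is $1-\Phi(Z/\varsigma)+o_p(1)$, which proves the last assertion. ∎

*Proof of Corollary 4.* Under simple randomization, $r_{ij}=0$ for $i\ne j$. If the strata are randomized independently, only pairs with $S_i=S_j$ contribute, and these terms are nonnegative. In a permuted block, each patient has $k-1$ partners, each with $r_{ij}=-1/(k-1)$. ∎

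*Proof of Theorem 5.* Exactness was noted in Section 2.1. Lemmas 3 and 5 give the conditional normality of $\tilde Z^*$, so the p-value is $1-\Phi(\tilde Z)+o_p(1)$. Lemma 4 then gives the rejection probability. ∎

*Proof of Theorem 6.* The power of the corrected test follows from Theorem 5. For the bound, compare the alternative with the law under which
$$Y_i=\mu_{0S_i}+\pi_i\theta_{S_i}/\sqrt n+\varepsilon_i(0).$$
Under this law, $Y$ is independent of $T$ given $S$. Every exact test therefore rejects with probability at most $\alpha$.

The pair $(S,T)$ has the same distribution under both laws. Given $(S,T)$, the log likelihood ratio is normal with variance
$$I_n=\frac1n\sum_i\frac{(T_i-\pi_i)^2\theta_{S_i}^2}{\sigma_{S_i}^2}\ \to\ \sum_s\frac{p_s\omega_s\theta_s^2}{\sigma_s^2}=\frac{\delta^2}V .$$
Its mean is $-I_n/2$ under the comparison law and $I_n/2$ under the alternative. The Neyman–Pearson lemma bounds the limiting power by $1-\Phi(z_\alpha-\delta/\sqrt V)$. ∎

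### S2.3 Proofs of the lemmas

*Proof of Lemma 1.* The joint process regenerates at its returns to zero, and $\mathbb E\nu<\infty$. The ergodic theorem for regenerative processes gives almost sure convergence. As $F_i$ is bounded, convergence also holds in $L^1$. Conditional expectation is a contraction in $L^1$.

In particular, $\mathbb E[T_i'\mid S,T]=\pi_i$ and $\mathbb E[T_i'T_i''\mid S,T]=\pi_i^2$. So the limits in (1) exist, and the stratum averages of $T_i(1-\pi_i)$, $T_i(1-\pi_i)^2$ and $(1-T_i)\pi_i^2$ tend to $\omega_s$, $\gamma_s$ and $\omega_s-\gamma_s$. ∎

*Proof of Lemma 2.* Construct a run that follows $T'$ until the first $j\in[i,i+\ell]$ with $\Lambda_j=\Lambda'_j$, and follows $T$ afterwards. Given $S$, the Markov property makes this a run of the design that is independent of $(T_j)_{j\le i}$. If the states meet, it agrees with $T$ after time $i+\ell$.

Hence $\beta_{i,\ell}$ is at most the conditional probability of no joint return to zero in $[i,i+\ell]$. Summing over the time of the last earlier return gives
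$$\mathbb E\beta_{i,\ell}\le\sum_{k>\ell}\mathbb P(\nu>k)\le Ke^{-c\ell}.$$
For $j>i+\ell$ we have $|C_{ij}|\le\beta_{i,\ell}$. Markov's inequality and a union bound give $\mathbb P(\Omega_n)\to1$. Bounding the absolute row sums of $C$ on $\Omega_n$ gives the norm estimate. ∎

*Proof of Lemma 3.* Work on $\Omega_n$. Call the first $\ell_n$ indices of each batch its head, and the rest its body. Let $H_I$ and $X_I$ be the sums of $\xi_i$ over the head and body of batch $I$.

There are $O(n\ell_n/b_n)$ head indices. By Cauchy–Schwarz, both $\mathbb E^*(\sum_IH_I)^2$ and $\sum_I\mathbb E^*H_I^2$ are at most
$$\|C\|\sum_{i\text{ in a head}}a_i^2=O_p(n\ell_n^{3/2}b_n^{-1/2})=o_p(n).$$
So the heads are negligible both in the sum and in the batch seminorm.

The covariances between distinct bodies total at most $n^{-3}(\sum|a_i|)^2$. Thus $v_n'=n^{-1}\sum_I\mathbb E^*X_I^2$ satisfies $v_n'/v_n\to1$.

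Consecutive bodies are separated by $\ell_n$ indices. Their joint law is therefore within $n^{-2}$ in total variation of the product of their laws. Moreover,
$$n^{-2}\sum_I\mathbb E^*X_I^4\le n^{-2}b_n^3\sum_ia_i^4=o_p(1).$$
Under the product law, this bound gives the normal limit by Lyapunov's theorem. By Chebyshev's inequality, it also gives $n^{-1}\sum_IX_I^2-v_n'\to0$. ∎

*Proof of Lemma 4.* Lemmas 1 and 2 give $Q_s\to\omega_s$ and $\sum_{i\in s}(T_i-\pi_i)=O_p(\sqrt n)$. Also,
$$\tilde\tau_s-\tau_s=\frac1{n_sQ_s}\sum_{i\in s}(T_i-\pi_i)(\varepsilon_i-\bar\varepsilon_s)=O_p(n^{-1/2}).$$
It follows that $\sqrt n(\tilde\tau-\tau)=n^{-1/2}\sum_i\psi_i^0+o_p(1)$, where
$$\psi_i^0=\tau_{S_i}-\tau+(T_i-\pi_i)\varepsilon_i/\omega_{S_i}.$$
The $\psi_i^0$ are martingale differences with bounded fourth moments. Given $(S,T)$, their squares are independent. By Lemma 1, the conditional means of these squares average to $V$. Hence $n^{-1}\sum(\psi_i^0)^2\to V$.

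A martingale difference array is asymptotically normal if its sum of squares tends to a constant in probability and its largest term tends to zero in $L^2$ (Hall and Heyde, 1980, Theorem 3.2). This proves the first claim.

The difference $\|\psi^0\|_B^2-n^{-1}\sum(\psi_i^0)^2$ equals $2n^{-1}\sum_j\psi_j^0R_j$, where $R_j$ sums the earlier $\psi_i^0$ in the batch of $j$. This martingale sum has second moment $O(b_n^2/n)\to0$.

Finally, uniformly over $i\in s$,
$$\psi_i-\psi_i^0=(Q_s^{-1}-\omega_s^{-1})(T_i-\pi_i)\varepsilon_i+O_p(n^{-1/2}).$$
The sequence $1\{S_i=s\}(T_i-\pi_i)\varepsilon_i$ has batch seminorm $O_p(1)$, and $\|x\|_B\le b_n^{1/2}\max_i|x_i|$ for any $x$. Thus $\|\psi-\psi^0\|_B=o_p(1)$. ∎

*Proof of Lemma 5.* We have $\mathbb E(a_i^4\mid S)\le K$. For any interval $I$ of indices, Lemma 2 therefore gives
$$\mathbb E\Big(\sum_{i\in I}1\{S_i=s\}\xi_i\Big)^2\le K\sum_{i,j\in I}\mathbb E|C_{ij}|\le K|I|. \tag{5}$$
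Since $(S,T^*)$ has the law of $(S,T)$, we also have $Q_s^*\to\omega_s$. Hence
$$\tilde\tau_s^*=\frac{\omega_s}{n_sQ_s^*}\sum_{i\in s}\xi_i=O_p(n^{-1/2}),\qquad \psi_i^*=\frac{\omega_s}{Q_s^*}\xi_i+O_p(n^{-1/2}),$$
uniformly over $i\in s$. Together with (5), these relations prove (3).

For (4), write $a_i=u_i+e_i-\bar\varepsilon_s/\omega_s$, where $e_i=\varepsilon_i/\omega_s$. Dropping the last term changes $v_n$ by $O_p(\ell_n/\sqrt n)$.

Given $(S,T)$, the vector $u$ is fixed with bounded entries, and the $e_i$ are independent and centred. The conditional mean of $(u+e)^\top C(u+e)/n$ is the leading part of (4). Its conditional variance is at most $K\|C\|^2/n=o_p(1)$.

The first term of (4) is nonnegative. The second is at least $\min_{t,s}\sigma_{ts}^2\sum_sp_s/\omega_s+o_p(1)$. So $v_n$ is bounded away from zero with probability tending to one. ∎

## S3. Proof of Proposition 7

Let $G_s=3\sum_{i\in s}(T_i-2/3)$. This integer rises by 1 with a treated patient and falls by 2 with a control. By (2) it is bounded in probability, so $\rho_s=2/3$ and $\kappa_s=9\omega_s/2$.

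The scores at the three sites are
$$2G_1+G_2,\qquad G_1+2G_2,\qquad 2G_3 .$$
Arm 1 is preferred when the score is below 1, and a score of 1 is a tie. Fix $(p_s)$ and let $\bar g=\max(g_-,1-g_+)\le1/6$.

*Step 1: $\omega_3\le3\bar g$.* Preferred moves keep $G_3$ in $\{-1,0,1\}$ once it is there. Outside this set, they reduce the distance to it by at least 1. A non-preferred move increases that distance by at most 2. So the preferred moves made outside the set number at most twice the non-preferred moves.

Since $G_3\equiv n_3\pmod 3$, the strata determine which point of $\{-1,0,1\}$ is possible. Let $t_i$ be the preferred assignment at that point, which is a function of $S$. At site 3, the number of patients with $T_i\ne t_i$ is at most three times the number of non-preferred moves. The claim follows from $\pi_i(1-\pi_i)\le\mathbb P(T_i\ne t_i\mid S)$.

*Step 2: $p_1\omega_1+p_2\omega_2\ge c$, uniformly in $\bar g\le1/6$.* From any state, preferred moves can lead to a tie. If $G_2$ is even, send patients to site 2 until there is a tie or arm 1 is assigned. In the latter case $G_2$ becomes odd.

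Once $G_2$ is odd, send patients to site 1. Its score is odd, falls by 4 while above 1, and rises by 2 while below 1. It therefore reaches 1.

By (2), the state lies in a fixed finite set with probability at least $1/2$ at every time. Ties at sites 1 and 2 thus have expected long-run frequency bounded below, uniformly in $\bar g$. At a tie, $\operatorname{Var}(T_i\mid S,T_1,\dots,T_{i-1})=2/9$. The conditional variance formula gives the claim.

*Step 3: almost all parameters.* By Steps 1 and 2, the $\omega_s$ are not all equal when $\bar g$ is small. By Lemma 1,
$$\omega_s=\frac{\mathbb E\sum_{i\le\nu}1\{S_i=s\}T_i(1-T_i')}{\mathbb E\sum_{i\le\nu}1\{S_i=s\}} .$$
Each expectation is a sum over first-return paths, and the set of these paths does not depend on the parameters. A path of length $k$ has probability equal to a product of $4k$ factors from $\{p_s,g_\pm,1-g_\pm,\rho,1-\rho\}$.

For any $\epsilon>0$, a sufficiently small complex perturbation of the parameters multiplies the modulus of this product by at most $e^{\epsilon k}$. Since $\nu$ has an exponential moment, both sums converge uniformly in a complex neighbourhood of each parameter value.

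Hence $(\omega_1-\omega_3)^2+(\omega_2-\omega_3)^2$ is real analytic on the connected parameter domain and is not identically zero. Its zero set has measure zero, and Theorem 2 applies. ∎

## S4. Proof of Proposition 8

Let $D_s=\sum_{i\in s}(2T_i-1)$. The preferred value of $2T_i-1$ has the sign opposite to the site's score. The four scores are
$$7D_1+2D_2+D_3,\quad 2D_1+7D_2+D_3,\quad D_1+D_2+7D_3,\quad 7D_4 .$$

*Step 1: reduction to $g_+=1$.* Suppose that all $|D_s|\le M$ in three replicas, with $M\ge2$. Send $M$ patients to one site and use preferred moves, with ties broken arbitrarily. At that site, every replica then has $|D_s|\le\lfloor3M/7\rfloor+1\le M-1$.

Repeating over the sites brings all $|D_s|$ to at most 1. The replicas have the same parities, so one more patient at each odd site brings all three states to zero.

From any fixed finite set of states, these paths have bounded length and probability bounded below, uniformly for $g_+\in[3/4,1]$. The drift bound (2) is also uniform on this interval. Hence $\nu$ has a uniform exponential moment there.

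The cycle formula of Lemma 1 makes each lag term of $\Delta$ continuous in $g_+$, and Lemma 2 bounds the remaining lags uniformly. So $\Delta$ is continuous at $g_+=1$, and it suffices to treat that case.

*Step 2: shared coins.* With $g_+=1$, we always have $D_s\in\{-1,0,1\}$. Call site $s$ *open* if $D_s\neq0$. Say that a patient *copies* site $s$ if $2T_i-1$ is set to $-D_s$. The rule becomes the following.

- A patient at an open site copies it and closes it.
- A patient opening site 1 or 2 copies the other of these two sites if it is open. Failing that, the patient copies site 3 if it is open. Otherwise a new coin is tossed.
- A patient opening site 3 copies site 1 or 2 if exactly one of them is open. Otherwise a new coin is tossed, because $D_1=-D_2$ when both are open.
- A patient opening site 4 tosses a new coin.

Thus each $2T_i-1$ is plus or minus one fair coin, and the strata determine both the coin and the sign. Write $i\sim j$ if two patients share a coin, so that $r_{ij}^2=1\{i\sim j\}$.

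The set of open sites, together with the pattern of shared coins, is a finite irreducible Markov chain. In its stationary regime, define
$$A(f,h)=\sum_{\ell\ge1}\mathbb E[1\{0\sim\ell\}f(S_0)h(S_\ell)].$$
For effects $\tau_s=f(s)$, we have $\Delta=2A(f,f)$. Take
$$f=(1/p_1,-1/p_2,0,0),\qquad h=(0,0,1/p_3,-1/p_4),$$
both of which have mean zero.

Given the past, a patient at site 1 and a patient at site 2 would use the same earlier coin, or would both toss a new one. Hence $A(\cdot,f)=0$. For $\tau_s=f(s)-th(s)$, it follows that
$$\Delta=-2tA(f,h)+2t^2A(h,h).$$
It remains to show that $A(f,h)\ne0$, since a small $t$ of the same sign then gives $\Delta<0$.

*Step 3: the cross term.* Let $N$ count the later site-3 patients who share the coin of patient 0. Site 4 shares no coin with the other sites, so
$$p_3A(f,h)=\mathbb E(N\mid S_0=1)-\mathbb E(N\mid S_0=2).$$
Trace each of these patients back through successive copies to a site that is open just after time 0. Any open site among 1 and 2 carries the coin of patient 0. The set of open sites is uniform in stationarity, and it remains uniform after an arrival at a specified site. The patients traced back to sites 1 and 2 therefore contribute equally to the two expectations.

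For $o\subseteq\{1,2\}$, suppose that site 3 is open and that $o$ is the set of open sites among 1 and 2. Let $y_o$ be the stationary probability that site 3 carries the coin which the next patient would use at site 1 or 2. Let $\eta_o$ be the expected number of future site-3 patients traced back to the present $D_3$. Then
$$8p_3A(f,h)=(y_\emptyset-y_{12})(\eta_1-\eta_2)+(y_1-y_2)(\eta_\emptyset-\eta_{12}). \tag{6}$$

Put $q_s=p_s/(1-p_4)$ for $s=1,2,3$. The copying rule gives $y_\emptyset=1$. Conditioning on the previous arrival gives
$$y_1=q_3+q_1+q_2y_{12},\qquad y_2=q_3+q_2+q_1y_{12},\qquad y_{12}=q_1y_2+q_2y_1 .$$
Hence $y_{12}<1$ and $y_1-y_2=(q_1-q_2)(1-y_{12})$.

Conditioning on the next arrival gives
$$\eta_1=q_3+q_1\eta_\emptyset+q_2\eta_{12},\qquad \eta_2=q_3+q_2\eta_\emptyset+q_1\eta_{12},\qquad \eta_{12}=q_3+q_1\eta_2+q_2\eta_1 .$$
Hence $\eta_1-\eta_2=(q_1-q_2)(\eta_\emptyset-\eta_{12})$ and
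$$\eta_{12}-1=\frac{2q_1q_2}{1-q_1^2-q_2^2}(\eta_\emptyset-1).$$
The fraction is less than one because $q_1+q_2<1$. Also $\eta_\emptyset>1$: the patient who closes site 3 always counts, and arrivals at sites $1,3,3$ produce a second. Thus $\eta_\emptyset>\eta_{12}$.

Substituting into (6) gives
$$4p_3A(f,h)=(q_1-q_2)(1-y_{12})(\eta_\emptyset-\eta_{12})\ne0 .$$
Theorem 3 completes the proof. ∎
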